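\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SC}{\textsc{StackCut}\xspace}
\newcommand{\yi}{\textsc{Yes-Instance}\xspace}
\newcommand{\noi}{\textsc{No-Instance}\xspace}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nest}{\operatorname{Nest}}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}

\title{Stackelberg Cut Pricing is Hard to Approximate within $\Omega(\log m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Stackelberg pricing game, a seller prices some items and a client then solves an optimization problem over the whole market. We study the version in which the client buys a minimum cut, which was left open by Briest, Hoefer and Krysta in 2008.

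The input is a network with terminals $s$ and $t$. Competitors have fixed the costs of some edges, and the seller prices the other $m$ edges. The client buys a cheapest $s$-$t$ cut, and the seller earns the prices of her edges in it. Charging one price for all $m$ edges is known to give an $O(\log m)$-approximation.

We show that this ratio is optimal up to a constant factor, in directed and in undirected graphs, unless $\NP\subseteq\DTIME(n^{O(\log^* n)})$. Assuming only $\mathsf{P}\neq\NP$, we rule out the ratio $\log m/\log\log m$, and the denominator can be replaced by any fixed iterate of the logarithm. To our knowledge, even a constant ratio had not been ruled out. The proof adapts the span-dependent shortcuts that Chalermsook, Laekhanukit and Nanongkai used for shortest path pricing.
\end{abstract}

\section{Introduction}\label{sec:intro}

A client wants to inspect all traffic that travels from a node $s$ to a node $t$. He can install a filter on any link by paying a fee to its owner, and he needs a filter on every route. Most owners have already published their fees. One owner, the seller, has not. She knows that the client will choose the cheapest set of links that separates $s$ from $t$. A high fee on a link may push the filters to another part of the network, and the client may then abandon many of her other links as well. What should she charge?

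We call this the \emph{Stackelberg Minimum Cut Game} (\SC). An instance is a graph $G=(V,E)$ with a source $s$ and a sink $t$. Each edge is either a \emph{fixed cost edge}, with a given nonnegative cost, or a \emph{variable cost edge}, whose cost is a nonnegative price chosen by the seller. There are $m$ variable cost edges. A \emph{cut} is a set $S\subseteq V$ with $s\in S$ and $t\notin S$. It \emph{buys} the edges leaving $S$ (in an undirected graph, those with exactly one end in $S$), and its cost is their total cost. The client chooses a cut of minimum cost, breaking ties in the seller's favor. The seller maximizes her \emph{revenue}, the total price of the variable cost edges bought. To keep the revenue bounded, some cut is assumed to buy no variable cost edge.

Briest, Hoefer and Krysta~\cite{BHK} showed that a single price for all edges gives a $(1+\eps)H_m$-approximation, where $H_m=1+\frac12+\dots+\frac1m$. They did much better for bipartite vertex cover pricing, a special case of \SC in which every variable cost edge touches $s$ or $t$. There, a flow argument gives an exact algorithm when the seller's vertices lie on one side, and a $2$-approximation in general. They asked whether such duality arguments can be extended to minimum cut. \SC inherits $\NP$-hardness from the two-sided vertex cover case (see~\cite{EKP}), but we know of no earlier result that excludes a constant ratio.

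The hardness proofs for shortest path pricing~\cite{RSM,Joret,CLN,BK} do not carry over. Paths and cuts are dual only in planar graphs, and there is also a more basic obstacle. In those proofs the seller selects among alternatives by giving the unwanted edges an infinite price, after which they play no further part. In a cut problem, an edge of infinite price is a perfect connection. To disable an edge the seller must let the client \emph{buy} it, and then she can charge for it. So the gadget that lets her make a choice also pays her, whatever choice she makes.

\paragraph{Our result and techniques}
We determine the approximability of \SC up to a constant factor. Logarithms are in base $2$, $\log^{(r)}$ is the $r$-fold iterated logarithm, and $\log^* n$ is the least $r$ with $\log^{(r)}n\le1$.

\begin{theorem}\label{thm:main}
The following hold for \SC in directed graphs and in undirected graphs.
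\begin{enumerate}
\item[(i)] There is a constant $c_0>0$ such that no polynomial-time algorithm has approximation ratio $c_0\log m$, unless $\NP\subseteq\DTIME(n^{O(\log^* n)})$.
\item[(ii)] For every fixed $r\ge2$, approximation within $\log m/\log^{(r)}m$ is $\NP$-hard.
\end{enumerate}
\end{theorem}

Our starting point is the $(2-\eps)$-hardness of shortest path pricing due to Chalermsook, Laekhanukit and Nanongkai~\cite{CLN}. They arrange the answers of a two-prover verifier along a chain and join inconsistent answers by \emph{shortcuts}. Their key idea is to let the cost of a shortcut depend on its span. The cost is tuned so that the seller loses revenue whether the client uses the shortcut or only threatens to.

We use this idea to remove the obstacle above. We take a row of $2^k$ variable cost edges and add shortcuts whose cost is roughly the inverse square of their span. This balances the same two losses at $k$ scales at once. The result is a \emph{switch}: the seller can make it cost at least $1$ to cut, or make it free to cut, but she can never earn more than $4/k$ from it. We build the answer gadgets from switches and, as in~\cite{CLN}, join inconsistent answers by fixed cost edges.

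The small revenues of the switches still add up, and this costs a factor of $\log k$ in the gap. We recover that factor by nesting the construction inside itself. The analysis uses a \emph{Cut Decomposition}, which shows that most inner copies earn nothing at all.

\subsubsection*{Related work}
Labb\'e, Marcotte and Savard~\cite{LMS} introduced Stackelberg pricing for road tolls. For shortest paths, Roch, Savard and Marcotte~\cite{RSM} gave an $O(\log m)$-approximation, and examples on which the natural upper bound on the revenue is off by a logarithmic factor. Our switch is an example of this kind for cuts. Joret~\cite{Joret} proved $\mathsf{APX}$-hardness, and Briest and Khanna~\cite{BK} obtained hardness $2-o(1)$ independently of~\cite{CLN}. Cardinal et al.~\cite{CDF} proved $\mathsf{APX}$-hardness and a logarithmic approximation for spanning trees.

The single-price guarantee was also found by Balcan, Blum and Mansour~\cite{BBM}, and B\"ohnlein, Kratsch and Schaudt~\cite{BKS} extended it to continuous problems. Closer to cuts, there is work on pricing bipartite vertex covers~\cite{BB}, vertex covers of paths and trees~\cite{EKP,ST}, and maximum closures~\cite{JPS}. Gr\"une et al.~\cite{GHRW} prove $\Sigma_2^p$-completeness for many games in which the client's own problem is $\NP$-complete.

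We borrow three further tools. Ishikawa~\cite{Ish} showed how to express a convex function of the difference of two integers as a cut, and the switch uses that encoding. Substituting an instance into itself is a standard way to amplify a gap; see, e.g.,~\cite{KMR}. The passage from directed to undirected cuts is classical; see~\cite{PR}.

\paragraph{Remark}
We do not determine the best constant $c_0$, and under $\mathsf{P}\ne\NP$ alone we lose an iterated logarithm. Theorem~\ref{thm:main} also holds when the client buys a global minimum cut of a directed graph (Appendix~\ref{app:variants}). It says nothing about global minimum cuts of undirected graphs.

\paragraph{Organization}
Section~\ref{sec:verifier} describes the verifier from which we reduce. Section~\ref{sec:reduction} builds the switch and the instance. Section~\ref{sec:intuition} explains the design informally, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}.

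\section{The Verifier}\label{sec:verifier}

Let $\phi$ be a CNF formula with $n$ clauses, each containing three literals on distinct variables. Given $\eta>0$, call $\phi$ a \yi if it is satisfiable, and a \noi if no assignment satisfies more than $(1-\eta)n$ clauses. We use the PCP theorem in the following form.

\begin{theorem}[\cite{AS,ALMSS}]\label{thm:pcp}
For some constant $\eta>0$, it is $\NP$-hard to tell a \yi from a \noi.
\end{theorem}

Fix this $\eta$, and assume throughout that $n$ is sufficiently large. Our verifier checks several clauses at once, chosen by a walk on an expander. An \emph{$\alpha$-expander} is a regular graph whose normalized adjacency matrix has all eigenvalues but the largest in $[-\alpha,\alpha]$.

\begin{theorem}\label{thm:expander}
Let $\alpha>0$ be a constant.
\begin{itemize}
\item \emph{(See \cite{Alon}.)} There is a constant $D$ such that, for every large $n$, a $D$-regular $\alpha$-expander on $n$ vertices can be built in deterministic polynomial time.
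\item \emph{(\cite{AKS}; see \cite[Theorem 3.6]{HLW}.)} Let $B$ contain at most a $\beta$ fraction of the vertices of an $\alpha$-expander. A random walk of $j$ steps from a uniformly random vertex stays inside $B$ with probability at most $(\beta+\alpha)^j$.
\end{itemize}
\end{theorem}

A \emph{test} is a sequence of clauses of $\phi$. An assignment \emph{passes} a test if it satisfies all its clauses.

\begin{corollary}\label{cor:tests}
There is a constant $c\ge1$ with the following property. For every integer $\ell\ge1$, one can build in time $\mathrm{poly}(n,2^\ell)$ a list $\mathcal T_\ell$ of at most $n2^{c\ell}$ tests, each with between $1$ and $c\ell$ clauses. If $\phi$ is a \noi, then every assignment passes at most a $2^{-\ell}$ fraction of the tests in $\mathcal T_\ell$.
\end{corollary}

\begin{proof}
Take an $(\eta/2)$-expander whose vertices are the clauses, and an integer $c'$ with $(1-\eta/2)^{c'}\le1/2$. List all $nD^{c'\ell}$ walks of $c'\ell$ steps. Apply Theorem~\ref{thm:expander} to the set of clauses satisfied by the assignment, with $\beta=1-\eta$. We may take $c=\max\{2c',\,c'\log D\}$.
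\end{proof}

\section{The Reduction}\label{sec:reduction}

\paragraph{Overview}
We first build the switch (Section~\ref{sec:switch}). We then define an operation that surrounds copies of a given instance with gadgets for the tests in $\mathcal T_\ell$, and apply it repeatedly to a trivial instance (Section~\ref{sec:construction}).

We work with directed graphs and allow infinite costs and prices. A fixed cost edge of cost $\infty$ is called \emph{rigid}. Appendix~\ref{app:variants} makes all numbers finite and treats undirected graphs.

\begin{definition}
A \emph{network} is a directed instance of \SC in which no edge enters the source, no edge leaves the sink, and every edge leaving the source has a finite fixed cost. Vertices other than the source and the sink are \emph{interior}. We write $\val(N)$ for the supremum of the revenue over all prices and all minimum cuts of the network $N$.
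\end{definition}

A minimum cut of a network has finite cost, so it buys no rigid edge. To \emph{scale} a network by $\lambda>0$ is to multiply its fixed costs by $\lambda$. This multiplies $\val$ by $\lambda$.

\subsection{Obtaining a switch}\label{sec:switch}

\begin{theorem}\label{thm:switch}
For every integer $k\ge1$ there is a network $W_k$ with $K=2^k$ variable cost edges, constructible in time $\mathrm{poly}(K)$, such that:
\begin{enumerate}
\item[S1.] If all prices are $\infty$, every cut costs at least $1$. We then call $W_k$ \emph{open}.
\item[S2.] If all prices are $0$, some cut costs $0$. We then call $W_k$ \emph{closed}.
\item[S3.] $\val(W_k)\le4/k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The network has source $a$, sink $b$, and interior vertices $u_i,v_i$ for $1\le i\le K$. Write $v_i=a$ for $i\le0$ and $u_i=b$ for $i>K$. Put
\[
w_d=\frac1d-\frac1{d+1}\quad(1\le d<K),\qquad w_K=\frac1K,
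\]
so that $\sum_{d=j}^Kw_d=1/j$ for $1\le j\le K$. There are three kinds of edges.
\begin{itemize}
\item \textbf{Variable cost edges:} $u_i\to v_i$ for $1\le i\le K$.
\item \textbf{Rigid edges:} $v_i\to u_i$ for $1\le i\le K$, and $u_{i+1}\to u_i$ and $v_{i+1}\to v_i$ for $1\le i<K$.
\item \textbf{Shortcuts:} for each \emph{span} $d\in\{1,\dots,K\}$ and each integer $i$ with $1-d\le i\le K$, a fixed cost edge $v_i\to u_{i+d}$ of cost $2w_d/k$.
\end{itemize}

The cuts that buy no rigid edge are exactly the sets
\[
S_{x,y}=\{a\}\cup\{v_1,\dots,v_x\}\cup\{u_1,\dots,u_y\},\qquad 0\le x\le y\le K.
\]
Let $z=y-x$. The cut $S_{x,y}$ buys the $z$ variable cost edges with indices in the interval $(x,y]$. It buys the shortcut $v_i\to u_{i+d}$ exactly when $y-d<i\le x$, so it buys $\max\{0,d-z\}$ shortcuts of span $d$. Its fixed cost is therefore
\begin{equation}\label{eq:g}
g(z)=\frac2k\sum_{d=1}^Kw_d\max\{0,d-z\}=\frac2k\sum_{j=z+1}^K\,\sum_{d=j}^Kw_d=\frac2k\sum_{j=z+1}^K\frac1j .
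\end{equation}

If all prices are $\infty$, a cut of finite cost has $z=0$. It costs $g(0)=2H_K/k\ge1$, since $H_{2^k}\ge k/2$. This proves S1. If all prices are $0$, then $S_{0,K}$ costs $g(K)=0$, which proves S2.

For S3, fix any prices, and let $S_{x,y}$ be a minimum cut with revenue $P$. If $z=0$ then $P=0$. Otherwise let $h=\lfloor z/2\rfloor$. The intervals $(x,x+h]$ and $(y-h,y]$ are disjoint parts of $(x,y]$, so one of them has total price at most $P/2$. The corresponding cut, $S_{x,x+h}$ or $S_{y-h,y}$, costs at most $P/2+g(h)$. Minimality gives $P+g(z)\le P/2+g(h)$. As $z-h\le h+1$, we get
\[
P\le2\bigl(g(h)-g(z)\bigr)=\frac4k\sum_{j=h+1}^z\frac1j\le\frac4k\cdot\frac{z-h}{h+1}\le\frac4k.\qedhere
\]
\end{proof}

\subsection{The Construction}\label{sec:construction}

Fix $k$. Given a network $N$ and an integer $\ell\ge1$, we define a network $\nest(N,\ell)$ with source $s$ and sink $t$. Let $M=|\mathcal T_\ell|$. \emph{Every switch and every copy of $N$ used below is scaled by $1/M$.}

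We use two types of gadgets. Each has an \emph{entry} vertex and an \emph{exit} vertex.
\begin{itemize}
\item \textbf{Clause gadget.} For each of the three literals of the clause, there is a \emph{clause answer} vertex labeled with that literal. There is a switch from the entry to this vertex, and a rigid edge from this vertex to the exit.
\item \textbf{Variable gadget.} For a variable $x$, there are two \emph{variable answer} vertices, labeled $x$ and $\neg x$. For each of them, there is a rigid edge from the entry to it, and a switch from it to the exit.
\end{itemize}

For each test $(C_1,\dots,C_q)$ in $\mathcal T_\ell$ we build a \emph{strand} from $s$ to $t$. It consists of the following pieces in series, with the exit (or sink) of each piece identified with the entry (or source) of the next:
\begin{enumerate}
\item clause gadgets for $C_1,\dots,C_q$, the first of which has entry $s$;
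\item one copy of $N$;
\item $3q$ variable gadgets, one for each occurrence of a variable in $C_1,\dots,C_q$, the last of which has exit $t$.
\end{enumerate}
Different strands share only $s$ and $t$. A strand has $9q\le9c\ell$ switches outside its copy of $N$.

Finally, we join inconsistent answers. For every literal $\lambda$, we add a rigid edge, called a \emph{tie}, from every clause answer labeled $\lambda$ to every variable answer labeled $\neg\lambda$. Ties are added both within and across strands. They involve only the gadgets just created, and not those inside the copies of $N$. This completes $\nest(N,\ell)$, which is again a network.

The innermost network $N_0$ has vertices $s,u,v,t$. It has a fixed cost edge $s\to u$ of cost $1$, a variable cost edge $u\to v$, and rigid edges $v\to u$ and $v\to t$. For a \emph{depth} $r$ with $1\le r\le\log^*n$, we set
\begin{equation}\label{eq:params}
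k=r\lceil\log n\rceil,\qquad \ell_0=k,\qquad \ell_j=\max\{2,\lceil\log\ell_{j-1}\rceil\},\qquad N_j=\nest(N_{j-1},\ell_j)
\end{equation}
for $1\le j\le r$. The reduction outputs $N_r$. Appendix~\ref{app:size} shows that this takes time $n^{O(r)}$, and that the number $m$ of variable cost edges satisfies
\begin{equation}\label{eq:size}
k\le\log m\le4k.
\end{equation}

\section{Intuition and Overview of the Analysis}\label{sec:intuition}

\paragraph{Encoding an assignment}
Think of the two halves of a strand as two provers. The first names a true literal in each clause by placing its answer on the source side of the cut. The second names the value of each variable by placing its answer on the sink side. If they ever name opposite literals, the cut buys a tie and has infinite cost.

For example, take the test with the single clause $x_1\vee x_2\vee x_3$. The copy of $N$ can earn only if it is connected to $s$ through an answer such as $x_1$. It must also be connected to $t$ through the gadget for the variable $x_1$. The tie excludes the answer $\neg x_1$ there, so the answer must be $x_1$. That in turn prevents every other clause gadget from using $\neg x_1$.

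\paragraph{Why plain edges fail}
Suppose each switch were a single variable cost edge. The seller could then ignore the formula. She would make the client buy the three edges of the first clause gadget of each strand, and would collect the full revenue there. We need a piece that she can disable without being paid much for it.

\paragra{The role of the shortcut costs}
In a switch, the client buys an interval of variable cost edges, together with the shortcuts that jump over it. A short interval forces him to pay for many shortcuts, which leaves little for the seller. A long interval lets him threaten to retreat to its cheaper half, at an extra fixed cost of $g(z/2)-g(z)$. If the shortcuts of some scale are expensive, this threat is weak at that scale and the seller earns a lot. If all shortcuts are cheap, an open switch is easy to cut. The best compromise gives all $k$ scales the same weight. Since $d$ shortcuts of span $d$ cross each point of the row, this means $w_d\approx1/d^2$.

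\paragraph{Getting logarithmic hardness}
With one level, a \yi has revenue $1$, and a \noi has revenue at most $2^{-\ell}+O(\ell/k)$. The first term comes from the tests that are passed and the second from the switches. Taking $\ell=\log k$ gives a gap of $\Omega(k/\log k)$.

Now place this network inside another level. In a strand whose test fails, the inner copy is cut off from $s$ or from $t$. It earns nothing, \emph{not even from its switches}. The term $\log k/k$ is thus paid only on the surviving strands. An outer test with $\ell=\log\log k$ shrinks it to $1/k$, and adds only $O(\log\log k/k)$ of its own. Each further level takes another logarithm, and after $\log^*n$ levels the revenue is $O(1/k)$.

\section{Analysis}\label{sec:analysis}

Call a network \emph{perfect} if there are prices under which every cut costs at least $1$ and some cut has cost and revenue both equal to $1$. Clearly a perfect network has $\val\ge1$. Sections~\ref{sec:yes} and~\ref{sec:no} prove the following two lemmas.

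\begin{lemma}\label{lem:yes}
If $\phi$ is a \yi and $N$ is perfect, then $\nest(N,\ell)$ is perfect.
\end{lemma}

\begin{lemma}\label{lem:no}
If $\phi$ is a \noi, then $\val(\nest(N,\ell))\le2^{-\ell}\val(N)+36c\ell/k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The network $N_0$ is perfect, with price $1$ on $u\to v$. So $\val(N_r)\ge1$ for a \yi.

For a \noi, we show by induction that $\val(N_j)\le72c\ell_j/k$. This holds for $j=0$, because $\val(N_0)\le1$ and $\ell_0=k$. For $j\ge1$ we have $2^{-\ell_j}\ell_{j-1}\le1$ and $\ell_j\ge2$, so Lemma~\ref{lem:no} gives
\[
\val(N_j)\le\frac{72c}k+\frac{36c\ell_j}k\le\frac{72c\ell_j}k .
\]
By~\eqref{eq:size}, the optimal revenues in the two cases differ by a factor of at least
\begin{equation}\label{eq:gap}
\frac k{72c\ell_r}\ge\frac{\log m}{288c\ell_r}.
\end{equation}
The revenue of given prices can be computed in polynomial time, by finding a minimum cut of least fixed cost. Hence an algorithm with a ratio below~\eqref{eq:gap} distinguishes the two cases of Theorem~\ref{thm:pcp}.

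For part (i), take $r=\log^*n$. Let $T_1=2$ and $T_{i+1}=2^{T_i}$. For $i\ge1$, the bound $\ell_j\le T_{i+1}$ implies $\ell_{j+1}\le T_i$. Since $\ell_0\le n\le T_r$, we get $\ell_r=2$. The gap is at least $\log m/(576c)$, and the reduction takes time $n^{O(\log^*n)}$. Any $c_0<1/(576c)$ works.

For part (ii), take the depth to be the given constant $r$. The reduction then takes polynomial time, and $\ell_r=O(\log^{(r)}k)=O(\log^{(r+1)}m)$. So the gap~\eqref{eq:gap} exceeds $\log m/\log^{(r)}m$ for large $n$.

By Appendix~\ref{app:variants}, the same gap holds with finite costs and in undirected graphs.
\end{proof}

\subsection{\yi}\label{sec:yes}

Fix a satisfying assignment. Open every switch whose answer vertex is labeled with a true literal, and close all other switches. In each copy of $N$, use the prices that show $N$ to be perfect, scaled by $1/M$.

\emph{Every cut costs at least $1$.} Fix a cut $S$ and a strand. Every gadget has an answer labeled with a true literal. So we can go from $s$ to $t$ along the strand through a sequence of open switches, rigid edges, and the copy of $N$. One of these pieces has its first terminal in $S$ and its second outside $S$. By S1 and the choice of prices in the copy, $S$ pays at least $1/M$ in that piece. The $M$ strands are edge-disjoint, so $S$ costs at least $1$.

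\emph{Some cut has cost and revenue $1$.} Among the entries, exits and answer vertices, put the following into $S$ and leave out the rest:
\begin{itemize}
\item the entries and exits of all clause gadgets;
\item the clause answers labeled with true literals;
\item the variable answers labeled with false literals.
\end{itemize}
The rigid edge at an answer vertex is not bought. In a clause gadget its head is in $S$, and in a variable gadget its tail is outside $S$. No tie is bought either: if its tail is in $S$, then the tail has a true label, so the head has a false label and is in $S$.

An open switch has both terminals on the same side, and we put its interior on that side. A closed switch has its source in $S$ and its sink outside, and we use the free cut from S2. Each copy of $N$ also has its source in $S$ and its sink outside, and there we use a cut with cost and revenue $1/M$. The resulting cut has cost and revenue $1$. This proves Lemma~\ref{lem:yes}.

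\subsection{\noi}\label{sec:no}

In the rest of this section, ``switch'' and ``answer'' refer to the gadgets of $\nest(N,\ell)$ outside the copies of $N$. The following theorem accounts for all of the revenue, since every variable cost edge lies in a switch or in a copy of $N$.

\begin{theorem}[Cut Decomposition]\label{thm:decomp}
Fix any prices in $\nest(N,\ell)$ and any minimum cut $S$. The strands can be partitioned into sets $\mathcal L$ and $\mathcal B$ so that:
\begin{enumerate}
\item[D1.] Each switch earns at most $4/(kM)$.
\item[D2.] Each copy of $N$ earns at most $\val(N)/M$.
\item[D3.] The copy of $N$ in a strand of $\mathcal B$ earns nothing.
\item[D4.] A single assignment passes the tests of all strands in $\mathcal L$.
\end{enumerate}
\end{theorem}

Before proving it, we deduce Lemma~\ref{lem:no}. There are at most $9c\ell M$ switches, so by D1 they earn at most $36c\ell/k$ together. By D4 and Corollary~\ref{cor:tests}, we have $|\mathcal L|\le2^{-\ell}M$. By D2 and D3, the copies of $N$ therefore earn at most $2^{-\ell}\val(N)$ together. Adding the two bounds gives the lemma.

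\subsection{Proof of Theorem~\ref{thm:decomp}}

The first two properties hold because a minimum cut is also optimal inside each piece.

\begin{lemma}[Properties D1 and D2]\label{lem:local}
Let $Q$ be a network contained in a larger network, whose interior vertices are interior in the larger network and meet only edges of $Q$. Under any prices, a minimum cut $S$ of the larger network earns at most $\val(Q)$ from the edges of $Q$.
\end{lemma}

\begin{proof}
Moving interior vertices of $Q$ changes only the cost paid inside $Q$. So $S$ minimizes that cost, given the sides of the two terminals of $Q$.

If the source of $Q$ is in $S$ and its sink is not, then $S$ restricts to a minimum cut of $Q$, and the bound follows. If the source is outside $S$, put the whole interior outside $S$. No edge of $Q$ is then bought, because no edge of $Q$ leaves its sink. If the sink is in $S$, put the whole interior in $S$. Again no edge of $Q$ is bought, because no edge of $Q$ enters its source. In these last two cases, $S$ must pay $0$ inside $Q$.
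\end{proof}

Applying the lemma to a scaled switch (with S3) and to a scaled copy of $N$ gives D1 and D2.

We now define the partition. A clause gadget is \emph{blocked} if none of its three answers is in $S$. A variable gadget is \emph{blocked} if both of its answers are in $S$. Let $\mathcal B$ be the set of strands that contain a blocked gadget, and let $\mathcal L$ be the set of all other strands.

\begin{lemma}[Property D3]
In a strand with a blocked gadget, the edges of the copy of $N$ bought by $S$ have total cost $0$.
\end{lemma}

\begin{proof}
Suppose first that a clause gadget is blocked. Let $Z$ consist of its exit, all vertices of the later clause gadgets of the strand, and the source and interior of the copy of $N$. Ties enter only variable answers, and no edge of the copy leaves the sink of the copy. So the only edges entering $Z$ are the three rigid edges from the answers of the blocked gadget, and their tails are outside $S$.

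Since $s\notin Z$, the set $S\setminus Z$ is a cut. By the previous paragraph, it buys only edges that $S$ buys. It buys no edge of the copy, since all such edges have their tails in $Z$. The claim follows from the minimality of $S$.

Suppose next that a variable gadget is blocked. Let $Z$ consist of its entry, all vertices of the earlier variable gadgets of the strand, and the sink and interior of the copy of $N$. Ties leave only clause answers, and no edge of the copy enters the source of the copy. So the only edges leaving $Z$ are the two rigid edges to the answers of the blocked gadget, and their heads are in $S$.

Since $t\notin Z$, the set $S\cup Z$ is a cut, and it buys only edges that $S$ buys. It buys no edge of the copy, since all such edges have their heads in $Z$. Minimality again gives the claim.
\end{proof}

\begin{lemma}[Property D4]
Set a variable $x$ to true if and only if some clause answer labeled $x$, in any strand, lies in $S$. This assignment passes the test of every strand in $\mathcal L$.
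\end{lemma}

\begin{proof}
Let $C$ be a clause in the test of such a strand. Its gadget is not blocked, so it has an answer in $S$. If that answer is labeled with a positive literal $x$, then $x$ is true and $C$ is satisfied.

Otherwise it is labeled $\neg x$ for some variable $x$. The strand contains a variable gadget for $x$. Since $S$ buys no tie, the answer labeled $x$ in this gadget is in $S$. The gadget is not blocked, so its answer labeled $\neg x$ is outside $S$. Every clause answer labeled $x$ has a tie to that vertex, and hence is outside $S$ as well. Thus $x$ is false, and $C$ is satisfied.
\end{proof}

This completes the proof of Theorem~\ref{thm:decomp}.

\appendix
\section*{APPENDIX}

\section{Finite Costs and Other Versions of the Game}\label{app:variants}

\paragraph{Finite costs}
In $N_r$, the cut $\{s\}$ buys only the source edges of $3M$ switches, each scaled by $1/M$. By~\eqref{eq:g}, it costs $3g(0)=6H_K/k\le6(k+1)/k\le12$ under any prices. Give every rigid edge of $N_r$ the cost $13$. A cut that buys such an edge is still never minimum, so the minimum cuts do not change. In a \yi, also replace every infinite price by $13$. Every cut still costs at least $1$, and the cut of cost and revenue $1$ is unaffected.

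\paragraph{Undirected graphs}
Start from the instance with finite costs. Forget the directions of the variable cost edges. Replace each fixed cost edge $u\to v$ of cost $\gamma$ by three undirected fixed cost edges $\{s,v\}$, $\{u,v\}$ and $\{u,t\}$, each of cost $\gamma/2$, and discard loops. A cut $S$ buys all three of these edges if $u\in S$ and $v\notin S$. In each of the other three cases it buys exactly one.

Let $\Gamma$ be half the sum of all fixed costs in the directed instance. The undirected cost of $S$ is then its directed cost, plus $\Gamma$, plus the prices of the variable cost edges that \emph{enter} $S$. Every variable cost edge of $N_r$ has a rigid edge in the opposite direction. So a cut entered by a variable cost edge has directed cost at least $13$ and undirected cost at least $\Gamma+13$. The cut $\{s\}$ costs at most $12$ and $\Gamma+12$, respectively. Hence no such cut is minimum in either instance. Under any prices, the two instances have the same minimum cuts with the same revenues.

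\paragraph{Global cuts in directed graphs}
Suppose the client may choose any nonempty proper subset $S$ of the vertices. For every vertex $v$, add edges $v\to s$ and $t\to v$ of cost $13$, omitting loops. A set $S$ buys none of the new edges exactly when $s\in S$ and $t\notin S$. So the minimum cuts are again unchanged.

\section{Construction Size}\label{app:size}

Let $m_j$ be the number of variable cost edges of $N_j$, so that $m_0=1$ and
\[
m_j\le n2^{c\ell_j}\,(m_{j-1}+9c\ell_jK).
\]
For $j\ge1$ we have $\ell_j\le\ell_1\le\log k+1$, and $k=O(\log n\log^*n)$. So for large $n$ we have $2^{c\ell_j}\le n$ and $1+9c\ell_j\le n$. By induction, $m_j\le Kn^{3j}$. Since $n^r\le K=2^k$ and $N_r$ contains a switch, we get $K\le m_r\le K^4$. This is~\eqref{eq:size}.

The network $N_r$ has $O(m_r)$ vertices and $\mathrm{poly}(m_r)$ edges. Each finite cost is a rational number with $O(k)$ bits. As $K\le(2n)^r$, the whole construction takes time $n^{O(r)}$.

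\end{document}
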